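\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title{Perfect fractional matchings in random 2-out hypergraphs}
\author{Claude}
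\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let every vertex of the complete $r$-uniform hypergraph on $n$ vertices choose $k$ of its edges at random. Devlin and Kahn proved that for $k=(2r^2)^r$ the chosen edges carry a perfect fractional matching with high probability, and they left open whether $k=2$ is enough. We show that it is, for every sufficiently large $r$. We also show that the minimum fractional cover is unique with high probability when $k=3$. Both values are optimal, and the corresponding statements hold in the $r$-partite model. In particular, $k$ can be taken independent of $r$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $V$ be a set of $n$ vertices. Let $K$ be either the complete $r$-uniform hypergraph on $V$, or the complete $r$-partite $r$-uniform hypergraph on $V$ with classes of size $n/r$. In the first case we regard $V$ as a single class. In the \emph{$k$-out model}, the vertices independently choose uniformly random $k$-sets of edges of $K$ containing them, and $H_k$ is the hypergraph of all chosen edges. A \emph{perfect fractional matching} is a family of edge weights $x_e\ge0$ with $\sum_{e\ni v}x_e=1$ for every $v$. A \emph{fractional cover} is a family of vertex weights $w_v\ge 0$ with $\sum_{v\in e}w_v\ge1$ for every $e$. We keep $r$ fixed, and ``with high probability'' (w.h.p.) refers to $n\to\infty$. We prove the following theorem.

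\begin{thm}\label{main}
There is an absolute constant $r_0$ such that for every $r\ge r_0$ and for both choices of $K$,
\begin{enumerate}
\item[(i)] w.h.p.\ $H_2$ has a perfect fractional matching;
\item[(ii)] w.h.p.\ every minimum weight fractional cover of $H_3$ is constant on each class. In particular, if $K$ is complete, then $w\equiv1/r$ is the only such cover.
\end{enumerate}
\end{thm}

\begin{remark}
Neither value of $k$ can be lowered: (i) fails for $H_1$ and (ii) fails for $H_2$ (see Section~\ref{sec:sharp}). Our constant $r_0$ is very large, and we do not decide whether $k=2$ suffices for $3\le r<r_0$.
\end{remark}

For graphs, two choices per vertex give a perfect matching, by results of Walkup \cite{Wa} in the bipartite case and of Frieze \cite{Fr} in the complete case. For hypergraphs with uniformly random edges the main obstruction is an isolated vertex, so the number of edges must be of order $n\log n$. Krivelevich \cite{Kr} showed that a perfect fractional matching appears as soon as the last isolated vertex disappears. The integral version, Shamir's problem, was solved by Johansson, Kahn and Vu \cite{JKV} and, in hitting time form, by Kahn \cite{Ka}.

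The $k$-out model has linearly many edges and no isolated vertices. Its study for hypergraphs was begun by Devlin and Kahn \cite[Theorems 1 and 2]{DK}. They proved that for each $r$ both conclusions of Theorem~\ref{main} hold for $H_k$ with some $k=k(r)$. Their values are $k=(2r^2)^r$ in the complete case and slightly more than $r^{4r}$ in the partite case. They pointed out that they could not exclude $k=2$, a possibility they called optimistic, and that for integral perfect matchings $k$ must be at least exponential in $r$. We know of no later improvement of their bounds. Theorem~\ref{main} determines the optimal values for large $r$. Since both conclusions together are monotone in $k$, we may use \cite{DK} for $r<r_0$ and obtain the following.

\begin{corollary}
There is an absolute constant $k$ such that for every $r\ge2$ and both choices of $K$, w.h.p.\ $H_k$ has a perfect fractional matching and all its minimum weight fractional covers are constant on each class.
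\end{corollary}

We now describe the proof. A perfect fractional matching exists exactly when the origin lies in the convex hull of the centered indicator vectors of the edges. For $H_2$ these are $2n$ vectors in a space of dimension about $n$. By Wendel's theorem \cite{We}, for Gaussian vectors the probability of the same event would tend to $1/2$. This suggests that $k=2$ is critical in the limit $r\to\infty$. Accordingly, our proof rests on the sign of a term of relative order $1/r$.

The first half of the argument produces an approximate matching. We pass real messages along the tree which describes $H_2$ locally. The rule is modeled on the cavity equations for the perceptron \cite{Me}, with a correction which makes the total weight at a vertex almost deterministic. One round of the rule multiplies the variance of the messages by
\[
1-\frac{1+o(1)}{3\pi r}.
\]
As this is less than one, we can restore the variance by adding independent noise, and Schauder's theorem gives a stationary law. Building invariant objects on a tree from a distributional fixed point is Aldous's method \cite{Al,AB}; see also \cite{ELMP}. We do not need the messages to be functions of the tree. The constraints are linear, so we may average over the extra randomness.

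The second half makes the matching exact. As in \cite{Kr,DK}, we first cover the vertices of atypical degree by an ordinary matching. The approximate weights are bounded below only by $c/r$, so we need a good lower bound on the incidence matrix of the remaining hypergraph. We obtain it by splitting a vector according to the sizes of its coordinates. The largest coordinates are handled by expansion, and the others by nets and anti-concentration. This technique comes from the study of the least singular value \cite{LPRT,LLTTY}. Li, Litvak and Yu \cite{LLY} carried it out for square matrices with independent rows having $d\ge C\log n$ ones. Our rows have boundedly many ones, so we work in $\ell_1$, using an argument of Berinde et al.\ \cite{BGIKS} and random rounding as in \cite{Li}. Finally, a level set argument from \cite{DK} lets us truncate a hypothetical dual certificate and reach a contradiction.

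Section~\ref{sec:prelim} contains notation and standard tools. The fixed point is constructed in Section~\ref{sec:fixed} and transferred to $H_2$ in Section~\ref{sec:approx}. Section~\ref{sec:exp} treats expansion and the atypical vertices, and Section~\ref{sec:inv} treats the incidence matrix. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and its sharpness in Section~\ref{sec:sharp}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
In Sections~\ref{sec:prelim}--\ref{sec:proof}, $r$ is a sufficiently large integer. The letters $C,c$ denote positive absolute constants which may change from line to line. We write $\tO(a)$ for a quantity bounded in modulus by $Ca\log^Cr$. An event is \emph{rare} if its probability is at most $C\exp(-c\log^3r)$. A union of $r^C$ rare events is rare.

We denote by $g$ a standard Gaussian variable, by $\Phi$ and $\varphi$ its distribution function and density, and we set
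\[
\mu=\varphi(0)=\E g_+=(2\pi)^{-1/2}.
\]
The $j$-th cumulant of $X$ is $\kappa_j(X)$. For $y\in\R^V$ we write $y(e)=\sum_{v\in e}y_v$, and $y_1^*\ge y_2^*\ge\cdots$ are the numbers $|y_v|$ in non-increasing order. Let $\cC$ be the space of vectors which are constant on each class and have zero sum. Thus $\cC=\{0\}$ in the complete case, and in both cases $y(e)=0$ for all $y\in\cC$ and $e\in K$.

\subsection{The slot model and its local limit}\label{sec:model}
It is convenient to generate $H_2$ as follows. Each vertex $v$ \emph{owns} two edges. Each of them consists of $v$ and $r-1$ random vertices, called \emph{slots}, and all slots are independent. In the complete case each slot is uniform on $V$. In the partite case there is one slot, uniform on that class, for each class not containing $v$. The set of these $2n$ edges is denoted by $E$. An edge containing $v$ and not owned by $v$ is \emph{foreign} for $v$. Degrees and the quantities $y(e)$, $|e\cap T|$ are counted with multiplicity.

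With probability bounded below as $n\to\infty$, no edge has a repeated vertex and all edges are distinct. Conditioned on this, we get $H_2$ conditioned on the event that no edge is chosen twice, and that event has probability $1-o(1)$. So it suffices to prove w.h.p.\ statements in the slot model, and in deterministic arguments we may assume that there are no repetitions.

For $T\subset V$, let $h_e(T)$ be the expected number of slots of $e$ lying in $T$. At most one class contains more than half of $T$. Hence
\begin{equation}\label{slots}
h_e(T)\le \frac{r|T|}{n}\ \text{ for all } e,\qquad h_e(T)\ge\frac{r|T|}{2n}\ \text{ for all but at most $2n/r$ edges}.
\end{equation}

The \emph{incidence graph} has node set $V\cup E$ and a \emph{link} between $v$ and $e$ whenever $v\in e$. All distances refer to this graph, and $\cB(a,d)$ is the ball of radius $d$ about a node $a$, with ownership recorded. Its local limit is the following branching process. A vertex is \emph{reduced} if it owns its parent edge, and \emph{full} otherwise.
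\begin{itemize}
\item A full vertex has two own child edges, and a reduced vertex has one. Both have an independent Poisson$(2r-2)$ number of foreign child edges.
\item An own child edge has $r-1$ full children. A foreign child edge has one reduced and $r-2$ full children.
\item A root vertex is full. A root edge has one reduced and $r-1$ full children.
\end{itemize}
By the usual exploration and second moment argument, the empirical distributions of balls of any fixed radius about vertices and about edges converge in probability to those of this process. All moments of the degrees stay bounded as $n\to\infty$. Hence averages of functions of $\cB(v,d)$ that are bounded by a polynomial in $\deg v$ also converge in probability.

\subsection{Two classical estimates}
Let $Q(X,h)=\sup_a\P(a\le X\le a+h)$. The Kolmogorov--Rogozin inequality \cite{Ro} states that for independent $X_i$ and $h\ge h_0>0$,
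\begin{equation}\label{KR}
Q\Big(\sum_iX_i,h\Big)\le \frac{Ch}{h_0}\Big(\sum_i\big(1-Q(X_i,h_0)\big)\Big)^{-1/2}.
\end{equation}
We use the Edgeworth expansion in the following form.

\begin{lemma}\label{edge}
Let $X$ have mean $0$, variance $1$, and cumulants $\kappa_3=\tO(r^{-1/2})$, $\kappa_4=\tO(r^{-1})$. Suppose that
\[
\log\E e^{i\theta X}=-\frac{\theta^2}2+\frac{\kappa_3(i\theta)^3}6+\frac{\kappa_4(i\theta)^4}{24}+|\theta|^5\tO(r^{-3/2})\qquad\text{for }|\theta|\le\log r,
\]
and that $|\E e^{i\theta X}|\le r^{-2}$ for $\log r\le|\theta|\le r^{4/3}$. Then, uniformly in $u$ and with an error $O(r^{-4/3})$, the probability $\P(X\le u)$ equals
\begin{equation}\label{ew}
\Phi(u)-\varphi(u)\Big[\frac{\kappa_3}6(u^2-1)+\frac{\kappa_4}{24}(u^3-3u)+\frac{\kappa_3^2}{72}(u^5-10u^3+15u)\Big].
\end{equation}
For $u=\tO(1)$ and with the same error, it also equals
\begin{equation}\label{cf}
\Phi\Big(u-\frac{\kappa_3}6(u^2-1)-\frac{\kappa_4}{24}(u^3-3u)+\frac{\kappa_3^2}{36}(4u^3-7u)\Big).
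\end{equation}
\end{lemma}

\begin{proof}
The characteristic function of $X$ and the Fourier--Stieltjes transform of \eqref{ew} differ by $|\theta|\tO(r^{-3/2})$ for $|\theta|\le\log r$, and by $O(r^{-2})$ for $\log r\le|\theta|\le r^{4/3}$. Esseen's smoothing inequality \cite[Section XVI.3]{Fe} with cutoff $r^{4/3}$ gives \eqref{ew}. Taylor's formula shows that \eqref{ew} and \eqref{cf} differ by $\tO(r^{-3/2})$.
\end{proof}

\section{A distributional fixed point}\label{sec:fixed}

The number $n$ plays no role in this section. Set
\[
\ep=r^{-1/2},\qquad L=\log^3r,\qquad \delta=L\ep,\qquad \tau=\frac{\mu}{6r}.
\]
For a list $z=(z_1,\dots,z_D)$ of real numbers, let
\[
S_z(t)=\sum_{i=1}^D\big((z_i+t)_++\tau\big),\qquad N_z(t)=|\{i: z_i+t>0\}|,
\]
so that $S_z'=N_z$ almost everywhere. Let $b\ge1$ be a parameter. If $1\le D\le3r$, let $t(z)$ be the unique solution of $S_z(t)=b$, and let $m(z)$ be the point of $[-\delta,\delta]$ nearest to
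\begin{equation}\label{rule}
t(z)+\frac{2\mu}{r^2}\,\Delta(z),\qquad\text{where}\quad \Delta(z)=N_z(0)-r+2\mu r\,t(z).
\end{equation}
If $D>3r$, set $t(z)=m(z)=0$. The list $z$ without its $i$-th entry is denoted by $z^{(i)}$.

Let $Z,Z'$ be random variables. They will be the messages sent to a vertex by a foreign edge and by an own edge. The \emph{full list} consists of two copies of $Z'$ and a Poisson$(2r-2)$ number of copies of $Z$, all independent. The \emph{reduced list} has only one copy of $Z'$. Let $Y$ and $Y'$ be the values of $m$ on the full and on the reduced list.

\begin{prop}\label{fixed}
There are laws of $Z,Z'$ with $\E e^{|Z|},\E e^{|Z'|}\le10$, a number $b=2\mu r+O(1)$, and a Gaussian variable $\zeta$ with $|\E\zeta|\le r\delta$ and $\Var\zeta\le1$, such that
\begin{equation}\label{rde}
Z\overset{d}{=}\zeta+Y'+Y_1+\dots+Y_{r-2},\qquad Z'\overset{d}{=}\zeta+Y_1+\dots+Y_{r-1},
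\end{equation}
where the summands are independent and the $Y_i$ are copies of $Y$. Moreover, outside a rare event the full list $z$ satisfies
\begin{equation}\label{load}
\sum_{i=1}^D\Big(\big(z_i+m(z^{(i)})\big)_++\tau\Big)=b+2\mu+\tO(r^{-3/4}).
\end{equation}
\end{prop}

Let
\[
F(u)=\Phi(u)-\frac{\mu}{3r}(u^2-1)\varphi(u).
\]
We look for the fixed point in the set $\cK$ of pairs of laws of $Z,Z'$ which have densities bounded by $r$, satisfy $\E e^{|Z|},\E e^{|Z'|}\le10$, and satisfy
\begin{equation}\label{class}
\sup_u|\P(Z\le u)-F(u)|\le r^{-5/4},\qquad \sup_u|\P(Z'\le u)-\Phi(u)|\le r^{-1/4}.
\end{equation}
This set is convex and weakly compact. It is nonempty: take $Z'=g$, and let $Z$ have density proportional to $F'$ on $[-\log r,\log r]$.

Fix a pair in $\cK$ and let $z$ be the full list. Write $S=S_z$, $N=N_z$, and set $b=\E S(0)$. Let $G=(Z+t)_++\tau$. Integration by parts, \eqref{class} and the tail bound show that moments of $G$ can be computed from $F$ with an error $\tO(r^{-5/4})$. Recall that $\E g_+^j=\mu,\frac12,2\mu,\frac32$ for $j=1,2,3,4$. For $|t|\le\delta$ we get
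\begin{equation}\label{mom}
\begin{aligned}
\P(Z+t>0)&=\tfrac12+\mu t-\tfrac{\mu^2}{3r}+\tO(r^{-5/4}),\\
\E G^2&=\tfrac12+2\mu t+\tfrac{t^2}2+\tfrac{2\mu^2}{3r}+2\mu\tau+\tO(r^{-5/4}),\\
\E G^3&=2\mu+\tfrac{3t}2+\tO(r^{-1}),\qquad \E G^4=\tfrac32+\tO(r^{-1/2}).
\end{aligned}
\end{equation}
In the same way $\E Z_+=\mu+O(1/r)$, so $b=2\mu r+O(1)$.

\subsection{The weight at a vertex}

\begin{lemma}\label{vertex}
Outside a rare event, \eqref{load} holds, $m(z)$ equals \eqref{rule}, and
\begin{equation}\label{lin}
|t(z)|\le\frac\delta2,\qquad t(z)=-\frac{S(0)-b}r+\tO(r^{-1}),\qquad \max_i|m(z^{(i)})-m(z)|=\tO(r^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Outside a rare event the following hold.
\begin{enumerate}
\item[(a)] $D\le3r$, $\max_i|z_i|\le L$, $|S(0)-b|\le L\sqrt r/4$, and $N(0)=r+\tO(\sqrt r)$.
\item[(b)] Every subinterval of $[-1,1]$ of length $1/r$ contains at most $L$ entries of $z$.
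\item[(c)] $N(s)=N(0)+2\mu rs+\tO(r^{1/4})$ for all $|s|\le\delta$.
\end{enumerate}
Indeed, (a) follows from the exponential moment bound and Chernoff's inequality. Apart from the two copies of $Z'$, the number of entries in an interval is Poisson. By \eqref{class} and \eqref{mom}, its mean is $O(1)$ in (b), and $2\mu r|s|+O(1)=\tO(\sqrt r)$ in (c). So (b) and (c) follow from Chernoff's inequality on a grid of mesh $1/r$.

Assume (a)--(c). On $[-\delta,\delta]$ the slope of $S$ is $r+\tO(\sqrt r)$. This gives the first two claims in \eqref{lin}. Write $t=t(z)$, $t_i=t(z^{(i)})$ and $\nu=N(t)=r+\tO(\sqrt r)$. Deleting an entry lowers $S(t)$ by at most $L+1$, so $0\le t_i-t\le4L/r$. By (b), the slope of $S$ on $[t,t_i]$ is $\nu+\tO(1)$. Since $S(t_i)-S(t)=(z_i+t_i)_++\tau$, we obtain
\[
t_i-t=\frac{(z_i+t)_+}{\nu}+\tO(r^{-2}).
\]
By (c), both $\Delta(z)$ and $\Delta(z^{(i)})$ are $\nu-r+\tO(r^{1/4})$. So the truncation in the definition of $m$ has no effect, and
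\[
m(z^{(i)})-t=\frac{(z_i+t)_+}{\nu}+\frac{2\mu(\nu-r)}{r^2}+\tO(r^{-7/4}).
\]
This is $\tO(1/r)$, which completes \eqref{lin}. By (b), the signs of $z_i+t$ and $z_i+m(z^{(i)})$ differ for only $\tO(1)$ indices. Also $\sum_i(z_i+t)_+=b-\tau D=2\mu r+O(1)$. Summing the last display over the $\nu$ indices with $z_i+t>0$, we see that the left side of \eqref{load} is
\[
b+2\mu\Big(\frac r\nu+\frac{\nu(\nu-r)}{r^2}\Big)+\tO(r^{-3/4}).
\]
The bracket equals $1+O((\nu-r)^2/r^2)=1+\tO(1/r)$.
\end{proof}

\subsection{The law of the outgoing message}
The next lemma is the main computation. We denote by $W_1$ the Wasserstein distance of order one.

\begin{lemma}\label{variance}
We have $W_1(\sqrt r\,Y,g)=\tO(r^{-1/2})$ and
\[
\Var(\sqrt r\,Y)=1+\frac{1-2\mu^2/3}{r}+\tO(r^{-5/4}),\quad \kappa_3(\sqrt r\,Y)=2\mu\ep+\tO(r^{-1}),\quad \kappa_4(\sqrt r\,Y)=\tO(r^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the point of $[-\delta,\delta]$ nearest to $t(z)$. We first prove the lemma for $Y_0$. Let $|y|<L$ and $t=\ep y$. Up to the rare event $D>3r$, we have $Y_0\le t$ if and only if $S(t)\ge b$, that is, $X\le u$, where
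\[
X=\frac{\E S(t)-S(t)}{\sqrt{\Var S(t)}},\qquad u=\frac{\E S(t)-b}{\sqrt{\Var S(t)}}.
\]

The Poisson part of $S(t)$ has $j$-th cumulant $(2r-2)\E G^j$. The two copies of $Z'$ contribute $1+O(r^{-1/4})$ to $\E N(t)$, they contribute $1-2\mu^2+\tO(r^{-1/4})$ to $\Var S(t)$, and they contribute $O(1)$ to the next two cumulants. By \eqref{mom} and the choice of $\tau$,
\begin{align*}
\E S(t)-b&=\int_0^t\E N(s)\,ds=rt\Big(1+\mu t-\frac{2\mu^2}{3r}+\tO(r^{-5/4})\Big),\\
\Var S(t)&=2r\,\E G^2-2\mu^2+\tO(r^{-1/4})=r\big(1+4\mu t+t^2+\tO(r^{-5/4})\big),\\
\kappa_3(S(t))&=r\big(4\mu+3t+\tO(r^{-1})\big),\qquad \kappa_4(S(t))=r\big(3+\tO(r^{-1/2})\big).
\end{align*}
Therefore, with errors $\tO(r^{-5/4})$,
\begin{equation}\label{ukk}
\begin{gathered}
u=y-\mu\ep y^2+\ep^2\Big(\big(4\mu^2-\tfrac12\big)y^3-\tfrac23\mu^2y\Big),\\
\kappa_3(X)=-4\mu\ep-(3-24\mu^2)\ep^2y,\qquad \kappa_4(X)=3\ep^2.
\end{gathered}
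\end{equation}

We check the assumptions of Lemma~\ref{edge}. The expansion near zero holds because the summands have bounded fifth moments. For a small absolute $\theta_0$ we have $1-\E\cos\theta G\ge c\theta^2$ when $|\theta|\le\theta_0$. For $|\theta|\ge\theta_0$ we have $|\E e^{i\theta(g+t)_+}|\le1-c$, and $W_1(Z,g)=\tO(1/r)$. Hence $|\E e^{i\theta G}|\le1-c/2$ for $\theta_0\le|\theta|\le r^{0.9}$. It follows that
\[
|\E e^{i\theta S(t)}|\le\exp\big(-cr\min\{\theta^2,1\}\big)\qquad\text{for }|\theta|\le r^{0.9},
\]
which is enough.

Substitute \eqref{ukk} into \eqref{cf}. Up to $\tO(r^{-5/4})$, the three corrections to $u$ are
\begin{gather*}
\tfrac23\mu\ep(y^2-1)+\ep^2\Big(-\tfrac43\mu^2y^3+\big(\tfrac12-4\mu^2\big)(y^3-y)\Big),\\
-\tfrac18\ep^2(y^3-3y),\qquad\text{and}\qquad \tfrac49\mu^2\ep^2(4y^3-7y).
\end{gather*}
Thus $\P(\sqrt r\,Y_0\le y)=\Phi\big(y+\ep p_1(y)+\ep^2p_2(y)\big)+\tO(r^{-5/4})$, where
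\[
p_1(y)=-\frac\mu3(y^2+2),\qquad p_2(y)=\Big(\frac{4\mu^2}9-\frac18\Big)y^3+\Big(\frac{2\mu^2}9-\frac18\Big)y.
\]
The argument of $\Phi$ is increasing on $[-L,L]$, and its inverse is $\mathrm{id}-\ep p_1+\ep^2(p_1p_1'-p_2)+\tO(\ep^3)$. Since $|\sqrt r\,Y_0|\le L$, it follows that $\sqrt r\,Y_0$ is within $\tO(r^{-5/4})$, both in $W_1$ and in its first four moments, of
\[
g+\frac{\mu\ep}3(g^2+2)+\ep^2\Big[\Big(\frac18-\frac{2\mu^2}9\Big)g^3+\Big(\frac18+\frac{2\mu^2}9\Big)g\Big].
\]
The third cumulant of this variable is $2\mu\ep+O(\ep^2)$, and the fourth is $O(\ep)$. Up to $O(\ep^3)$, its variance is
\[
1+\ep^2\Big[\frac{2\mu^2}9+6\Big(\frac18-\frac{2\mu^2}9\Big)+2\Big(\frac18+\frac{2\mu^2}9\Big)\Big]=1+\ep^2\Big(1-\frac{2\mu^2}3\Big).
\]
This proves the lemma for $Y_0$.

We now pass to $Y$. Rare events can be ignored by the Cauchy--Schwarz inequality. By Lemma~\ref{vertex}, $Y-Y_0=2\mu r^{-2}\Delta(z)=\tO(r^{-3/2})$, which preserves all the claims except possibly the one on the variance. By \eqref{lin},
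\[
\Delta(z)=N(0)-r-2\mu\big(S(0)-b\big)+\tO(1).
\]
Since $\Cov(S(0),N(0))=2\mu r+O(1)$ and $\Var S(0)=r+O(1)$, we get
\[
\Cov(Y_0,Y-Y_0)=-\frac{2\mu}{r^3}\Big(\Cov(S(0),N(0))-2\mu\Var S(0)\Big)+\tO(r^{-5/2})=\tO(r^{-5/2}).
\]
Hence $\Var(\sqrt r\,Y)=\Var(\sqrt r\,Y_0)+\tO(r^{-3/2})$.
\end{proof}

\subsection{Proof of Proposition~\ref{fixed}}
By \eqref{lin}, $\Var Y'=\Var Y+\tO(r^{-3/2})$. So Lemma~\ref{variance} gives
\begin{equation}\label{gain}
\Var Y'+(r-2)\Var Y=1-\frac{2\mu^2}{3r}+\tO(r^{-5/4})\le1-\frac1{10r}.
\end{equation}
Let $\widehat Z,\widehat Z'$ be the right sides of \eqref{rde}, where the Gaussian $\zeta$ is chosen so that $\widehat Z$ has mean $0$ and variance $1$. This is possible by \eqref{gain}, and $\Var\zeta\ge1/(10r)$. We claim that the laws of $\widehat Z,\widehat Z'$ form a pair in $\cK$.

The summand $\zeta$ gives densities bounded by $C\sqrt r$. The other summands are bounded by $\delta$, so $\E e^{\pm\widehat Z}\le e^{1/2+O(\delta)}$. We can couple $\widehat Z$ and $\widehat Z'$ so that they differ by at most $2\delta$. It therefore remains to prove the first inequality in \eqref{class} for $\widehat Z$. By Lemma~\ref{variance} and $|Y'|\le\delta$,
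\[
\kappa_3(\widehat Z)=\frac{2\mu}r+\tO(r^{-3/2}),\qquad \kappa_4(\widehat Z)=\tO(r^{-3/2}).
\]
Thus \eqref{ew} equals $F(u)+\tO(r^{-3/2})$, and we only have to check that Lemma~\ref{edge} applies. The expansion near zero holds because the non-Gaussian summands are bounded by $\delta$. For $|\theta|\le1/\delta$,
\[
|\E e^{i\theta Y}|^2=\E\cos\theta(Y_1-Y_2)\le1-c\theta^2/r.
\]
For $1/\delta\le|\theta|\le r^{3/4}$, the bound on $W_1$ gives
\[
|\E e^{i\theta Y}|\le e^{-\theta^2/(2r)}+\tO(r^{-1/4})\le1-c/L^2.
\]
For $|\theta|\ge r^{3/4}$ we have $|\E e^{i\theta\zeta}|\le e^{-\sqrt r/20}$. So $|\E e^{i\theta\widehat Z}|\le r^{-2}$ for all $|\theta|\ge\log r$, and the claim follows.

The resulting map $\cK\to\cK$ is weakly continuous. Indeed, $b$ is continuous on $\cK$ by uniform integrability. For each $D$ the bounded function $m$ is continuous in $(z,b)$ wherever no $z_i$ vanishes, and the laws in $\cK$ have no atoms. Hence the laws of $Y$, $Y'$ and $\zeta$ vary continuously. By the Schauder--Tychonoff theorem the map has a fixed point, and \eqref{load} holds there by Lemma~\ref{vertex}. \qed

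\section{Approximate fractional matchings}\label{sec:approx}

Fix the objects given by Proposition~\ref{fixed}. Put $\beta=b+2\mu$, so that $2\le\beta\le r$, and put $\eta=\exp(-c_0\log^3r)$ for a small absolute constant $c_0>0$.

\begin{prop}\label{approx}
W.h.p.\ there are weights $x_e\in[\tau,r]$, $e\in E$, such that
\[
\sum_{v\in V}\Big(\Big|\sum_{e\ni v}x_e-\beta\Big|-r^{-2/3}\Big)_+\le\eta n.
\]
\end{prop}

\begin{proof}
Let $\cB$ be a ball of the form $\cB(v,2d)$ or $\cB(e,2d-1)$ which is a tree. Its boundary consists of vertices. With $\cB$ fixed, perform the following experiment. Each edge $f$ of $\cB$ gets an independent copy $\zeta_f$ of $\zeta$. Each boundary vertex sends to its unique edge in $\cB$ an independent copy of $Y'$ if it owns that edge, and of $Y$ otherwise. All other messages are defined recursively.
\begin{itemize}
\item An edge $f$ sends to $u\in f$ the sum of $\zeta_f$ and the messages from the other vertices of $f$.
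\item An interior vertex sends to $f$ the value of $m$ on the list of messages from its other edges.
\end{itemize}
Let $X_f$ be the sum of $\zeta_f$ and all $r$ messages sent to $f$. Set $x_f(\cB)=\tau+\E(X_f)_+$, where the expectation is over the experiment. Then $\tau\le x_f(\cB)\le\tau+1+2r\delta\le r$.

Now let $\cB$ be a random ball in the limit tree of Section~\ref{sec:model}. By \eqref{rde}, if we reveal two more levels below a boundary vertex and run the experiment from there, the message of that vertex keeps its law. Messages from disjoint branches are independent. This has two consequences.

First, the messages received by a root vertex $v$ form a full list $z$, and $X_f=z_i+m(z^{(i)})$ for the $i$-th edge $f$ at $v$. So $\sum_{f\ni v}x_f(\cB(v,2d))$ is a conditional expectation of the left side of \eqref{load}. That left side has second moment $O(r^2)$. By the Jensen and Cauchy--Schwarz inequalities, for every $d$,
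\begin{equation}\label{root}
\E\Big(\Big|\sum_{f\ni v}x_f(\cB(v,2d))-\beta\Big|-r^{-2/3}\Big)_+\le\frac\eta2.
\end{equation}

Second, let $e$ be a root edge and $v$ any one of its $r$ children. In the sequence
\[
\cB(e,1)\subset\cB(v,2)\subset\cB(e,3)\subset\cB(v,4)\subset\cdots
\]
each ball arises from the previous one by revealing two levels below some boundary vertices. So the values of $x_e(\cdot)$ along it form a bounded martingale. Hence we can fix $d$ such that for all $v\in e$,
\begin{equation}\label{mart}
\E\big|x_e(\cB(v,2d))-x_e(\cB(e,2d-1))\big|\le\frac{\eta}{10r}.
\end{equation}

In the finite hypergraph, set $x_e=x_e(\cB(e,2d-1))$ if this ball is a tree, and $x_e=\tau$ otherwise. By local convergence, the vertices $v$ for which $\cB(v,2d)$ is not a tree contribute $o(n)$ to the sum in the statement. At every other vertex $v$, replace $x_e$ by $x_e(\cB(v,2d))$. By \eqref{mart}, w.h.p.\ this changes the sum by at most $(\eta/5+o(1))n$. By \eqref{root}, w.h.p.\ the new sum is at most $(\eta/2+o(1))n$.
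\end{proof}

\section{Expansion properties and irregular vertices}\label{sec:exp}

\subsection{Collisions}
For $T\subset V$ let $\col(T)=\sum_{e\in E}(|e\cap T|-1)_+$.

\begin{lemma}\label{coll}
W.h.p.\ $\col(T)\le1.01|T|$ whenever $|T|\le r^{-300}n$, and $\col(T)\le0.1r|T|$ whenever $|T|\le10^{-4}n/r$.
\end{lemma}

\begin{proof}
Let $p=|T|/n$ and $1\le\theta\le1/(rp)$. We bound $\E\theta^{(|e\cap T|-1)_+}$ using \eqref{slots}. If the owner of $e$ is in $T$, the bound is $e^{rp\theta}$. Otherwise it is $1+\sum_{j\ge2}(rp)^j\theta^{j-1}/j!\le1+r^2p^2\theta$. Hence
\[
\E\theta^{\col(T)}\le\exp(4r^2p\theta|T|).
\]
There are at most $(e/p)^j$ sets of size $j=pn$. Taking $\theta=1/(r^2p)$, the first claim fails for some set of size $j$ with probability at most $(e^5r^{2.02}p^{0.01})^j$. Taking $\theta=(rp)^{-1/2}$, the corresponding bound for the second claim is $(er(rp)^{0.04r-1})^j$. In each case the base is at most $1/2$ in the stated range, and it tends to $0$ when $j$ is fixed. So both sums over $j\ge1$ are $o(1)$.
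\end{proof}

\subsection{Covering the irregular vertices}
Call a vertex \emph{irregular} if its degree is not in $[1.9r,2.1r]$. A subgraph of the incidence graph is \emph{heavy} if it is connected and at least $1/100$ of its nodes are irregular vertices.

\begin{lemma}\label{heavy}
W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] There are at most $e^{-cr}n$ irregular vertices, and $\sum_v(\deg v)^2\le5r^2n$.
\item[(b)] Every heavy subgraph has at most one cycle.
\item[(c)] At most $\log n$ nodes belong to heavy subgraphs that contain a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from local convergence and Chernoff's inequality. Given (a), a heavy subgraph has $s\le100e^{-cr}n$ nodes. Passing to spanning subgraphs, it suffices to count those with $i=s+1$ links for (b) and $i=s$ links for (c).

There are at most $C^s$ ways to choose the shape, to mark the links which express ownership, and to mark $j=\lceil s/100\rceil$ vertices as irregular. Suppose there are $a$ vertices and $o$ ownership links. The nodes can be labeled in at most $n^a(2n)^{s-a-o}2^o$ ways. Each of the other $i-o$ links is realized by one of $r-1$ slots, which takes the required value with probability at most $r/n$. The product of these factors is at most $(Cr^2)^{s+1}n^{s-i}$.

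Condition on the values of these slots. At most $100(s+1)/r\le j/2$ marked vertices occupy more than $0.01r$ of them. For any other marked vertex, the number of remaining slots that it occupies has mean in $[2r-3,2r]$. If the vertex is irregular, this number is below $1.9r$ or above $2.08r$. So at least $j/4$ marked vertices deviate in the same direction. The total number of remaining slots occupied by a given set of vertices is a sum of independent indicators. By Chernoff's inequality, the conditional probability that all marked vertices are irregular is at most $2^{j+1}e^{-crj}$.

The expected number of subgraphs is therefore at most $e^{-crs}n^{s-i}$. Summing over $s$, with weight $s$ in the case $i=s$, and using Markov's inequality, we get (b) and (c).
\end{proof}

Assume (a)--(c). Start from the graph consisting of the irregular vertices and no links. While two of its components are at distance at most $10$ in the incidence graph, add a shortest path between them. Let $\Gamma_1,\Gamma_2,\dots$ be the final components. They are at mutual distance more than $10$. If $\Gamma_i$ contains $j_i$ irregular vertices, then it has at most $10j_i$ nodes.

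Let $B_i$ be the set of vertices of $V$ in $\Gamma_i$, and let $U_i$ be the union of the edges owned by $B_i$. Put $B=\bigcup B_i$ and $U=\bigcup U_i$. Since $U_i$ is within distance $2$ of $\Gamma_i$, no edge meets two different sets $U_i$. The \emph{core} $\Gamma_i'$ is the subgraph induced by $\Gamma_i$ and the edges owned by $B_i$. It is connected and has at most $30j_i$ nodes.

\begin{lemma}\label{clean}
There is a matching $M$ which covers $B$ and consists of edges owned by $B$. Let $V'$ be the set of vertices not covered by $M$, and let $E'$ be the set of edges contained in $V'$. Then $|E\setminus E'|\le e^{-cr}n$, and every vertex of $V'$ lies in at least $1.8r$ and at most $2.1r$ edges of $E'$.
\end{lemma}

\begin{proof}
The subgraph induced by $\Gamma_i'$ and $U_i$ has at most one cycle. Otherwise, since the vertices of $U_i$ are pairwise non-adjacent, the core together with at most two of them would have two cycles, contrary to Lemma~\ref{heavy}(b).

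Consider the incidence graph of the edges owned by $B_i$. If it has a cycle, delete one hyperedge on that cycle. Root each tree of the resulting forest at a vertex, taking the owner of the deleted edge as a root. Every vertex of $B_i$ now owns one of its child edges. Going down from the roots, select one such edge for each vertex of $B_i$ that is not yet covered. The selected edges are disjoint. Doing this for all $i$ gives $M$.

We have $|V\setminus V'|\le r|B|\le10re^{-cr}n$. The bound on $|E\setminus E'|$ follows from Lemma~\ref{heavy}(a) and the Cauchy--Schwarz inequality.

Let $v\in V'$. Then $v\notin B$, so $v$ is not irregular. Suppose that three edges at $v$ meet $V\setminus V'$. Each of them is joined to $B$ by a path of at most three links avoiding $v$. These paths end in the same $\Gamma_i$, because their ends are within distance $4$ of $v$. The union of $\Gamma_i$ and the paths is connected and avoids $v$. Adding $v$ with its three links creates a heavy subgraph with two cycles, which is impossible. So $v$ loses at most two edges.
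\end{proof}

In the partite case $M$ covers equally many vertices in each class. So we may identify $\cC$ with the space of vectors on $V'$ which are constant on each class and have zero sum.

\section{Invertibility of the incidence matrix}\label{sec:inv}

For $y\in\R^{V'}$, let $\|y\|_*$ be the $\ell_1$-distance from $y$ to $\cC$.

\begin{prop}\label{inv}
W.h.p.\ every $y\in\R^{V'}$ satisfies $\sum_{e\in E'}|y(e)|\ge r^{0.4}\|y\|_*$.
\end{prop}

Call $z\in\R^V$ \emph{balanced} if in each class at most half of its coordinates are positive and at most half are negative. Set
\[
s=\lfloor10^{-4}n/r\rfloor,\qquad \ell=\lfloor r^{-0.01}n\rfloor,\qquad \gamma=1/\lceil r^{0.05}\rceil.
\]

\subsection{Individual probability and nets}

\begin{lemma}\label{ball}
Let $z$ be a fixed balanced vector, and let $s\le j\le n$ and $0<a\le z_j^*$. For all but at most $2n/r$ edges $e$, for all $\omega\in\R$ and all $h\ge a$,
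\[
\P\big(|z(e)+\omega|\ge ca\sqrt{rj/n}\big)\ge c,\qquad \P\big(|z(e)+\omega|\le h\big)\le\frac{Ch}{a\sqrt{rj/n}}.
\]
\end{lemma}

\begin{proof}
Let $T$ index $j$ largest coordinates of $z$ in modulus. Let $X_i$ be the value of $z$ at the $i$-th slot of $e$, and let $D_i=X_i-X_i'$ with independent copies $X_i'$. Since $z$ is balanced, $\P(|D_i|\ge a)$ is at least half the probability that the slot lies in $T$. By \eqref{slots}, for all but at most $2n/r$ edges,
\[
\sigma:=\sum_i\P(|D_i|\ge a)\ge\frac{rj}{4n}\ge10^{-5}.
\]
By the Paley--Zygmund inequality, with probability at least $c$ we have $|D_i|\ge a$ for at least $\sigma/2$ indices. Given the $|D_i|$, the signs are independent and symmetric. A second application of that inequality gives $\P(|\sum D_i|\ge ca\sqrt\sigma)\ge c$, which implies the first bound. Since $Q(X_i,a/2)^2\le\P(|D_i|<a)$, we have $\sum_i(1-Q(X_i,a/2))\ge\sigma/2$. The second bound now follows from \eqref{KR}.
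\end{proof}

\begin{lemma}\label{nets}
W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] Let $z\in r^{-2}\Z^V$ be balanced, with at most $5\ell$ nonzero coordinates and $\|z\|_1\le4n$. Let $s\le j\le n$, and let $\omega\in r^{-2}\Z$ with $|\omega|\le4r$. Then at least $cn$ edges satisfy $|z(e)+\omega|\ge cz_j^*\sqrt{rj/n}$.
\item[(b)] Let $z\in\gamma\Z^V$ be balanced, with $z^*_\ell\ge1\ge z^*_{\ell+1}$ and $\|z\|_1\le2rn$. Let $\omega\in\Z$ with $|\omega|\le4r^2$. Then fewer than $1.5n$ edges satisfy $|z(e)+\omega|\le10\gamma\sqrt r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) there are at most $\exp(C\ell\log r)$ triples $(z,j,\omega)$. The edges are independent, so by Lemma~\ref{ball} and Chernoff's inequality each triple fails with probability at most $e^{-cn}$. As $r^{-0.01}\log r$ is small, the union bound applies.

In (b) there are at most $(3/\gamma)^n\exp(C\ell\log r)$ pairs $(z,\omega)$. By Lemma~\ref{ball} with $j=\ell$ and $a=1$, each pair fails with probability at most $4^n(C\gamma r^{0.005})^{1.4n}$. The product is at most $(Cr^{-0.013})^n=o(1)$.
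\end{proof}

\subsection{Proof of Proposition~\ref{inv}}
Assume the conclusions of Lemmas~\ref{coll}, \ref{clean} and \ref{nets}. On each class of $V'$, subtract from $y$ a median of its values there. Extend the result by zero to $V$ and call it $z$. Then $z$ is balanced, and there is $\omega\in\R$ such that $y(e)=z(e)+\omega$ for all $e\in E'$ and $y-z-\omega/r\in\cC$ on $V'$. Let $\Lambda=\sum_{e\in E'}|y(e)|$. Since $|E'|\ge1.9n$ and the degrees in $E'$ are at most $2.1r$,
\[
n|\omega|\le\Lambda+2.1r\|z\|_1,\qquad\text{and hence}\qquad \|y\|_*\le4\|z\|_1+\Lambda/r.
\]
So it is enough to show that $\Lambda\ge cr^{0.445}\|z\|_1$. We normalize $\|z\|_1=n$ and write $\lambda=\Lambda/n$. We may assume that $\lambda\le\sqrt r$, so that $|\omega|\le3r$. Let $\theta=z_\ell^*$. The roundings below never reverse a sign and they fix $0$, so they keep vectors balanced.

\smallskip
\noindent\textbf{Step 1: small coordinates.} We claim that
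\begin{equation}\label{step1}
\theta\le r^{-1}+2\lambda r^{-0.45}.
\end{equation}
Otherwise $\theta>1/r$ and $\lambda/\theta\le\gamma\sqrt r$. Round the coordinates of $z/\theta$ to neighboring points of $\gamma\Z$, independently and without bias. The error on each edge has variance at most $r\gamma^2$. So for some outcome $z'$ the sum of the absolute errors over all edges is at most $2n\gamma\sqrt r$. Let $\omega'$ be an integer nearest to $\omega/\theta$. Then
\[
\sum_{e\in E'}|z'(e)+\omega'|\le4n\gamma\sqrt r,
\]
so at least $1.5n$ edges satisfy $|z'(e)+\omega'|\le10\gamma\sqrt r$. Since $1\in\gamma\Z$, the pair $(z',\omega')$ is of the kind considered in Lemma~\ref{nets}(b), and we have a contradiction.

\smallskip
\noindent\textbf{Step 2: intermediate coordinates.} Let $\theta'$ be the least positive multiple of $r^{-2}$ which is at least $\theta n/\ell$. Round the $\ell$ largest coordinates of $z$, and also $\omega$, toward zero in $r^{-2}\Z$. Replace every other $z_v$, independently, by $\theta'\operatorname{sign}z_v$ with probability $|z_v|/\theta'$, and by $0$ otherwise. Call the results $z'$ and $\omega'$.

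In expectation, at most $\ell$ of the randomized coordinates are nonzero, $\|z'\|_1\le n$, and the absolute error on each edge is at most
\[
\sqrt{r\theta\theta'}+2/r\le C(\theta r^{0.505}+1/r).
\]
By Markov's inequality, some outcome has at most $5\ell$ nonzero coordinates, norm $\|z'\|_1\le4n$, and total error at most $Cn(\theta r^{0.505}+1/r)$. Apply Lemma~\ref{nets}(a) to it. At least half of the $cn$ edges given there belong to $E'$. Using \eqref{step1}, we obtain for $s\le j\le\ell$,
\[
z_j^*\sqrt{rj/n}\le C(\lambda+\theta r^{0.505}+1/r)\le C(\lambda r^{0.055}+r^{-0.495}).
\]
Summing over $j$, and using \eqref{step1} for $j>\ell$, we get
\begin{equation}\label{step2}
\sum_{j>s}z_j^*\le Cn(\lambda r^{-0.445}+r^{-0.995}).
\end{equation}

\smallskip
\noindent\textbf{Step 3: large coordinates.} Here we follow \cite{BGIKS}. Let $T\subset V'$ index $s$ largest coordinates of $z$, listed in non-increasing order of modulus. Let $z_T$ agree with $z$ on $T$ and vanish elsewhere. Call a pair $(v,e)$ with $v\in e\cap T$ \emph{late} if $v$ is not the first vertex of $e\cap T$. By Lemma~\ref{coll}, the first $i$ vertices of $T$ belong to at most $0.1ri$ late pairs. By partial summation, the sum of $|z_v|$ over all late pairs is at most $0.1r\|z_T\|_1$. Hence
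\[
\sum_{e\in E'}|z_T(e)|\ge(1.8r-0.2r)\|z_T\|_1\ge r\|z_T\|_1.
\]
Fewer than half of the edges of $E'$ meet $T$, so replacing each $z_T(e)$ by $z_T(e)+\omega$ cannot decrease this sum. Therefore
\[
r\|z_T\|_1\le\Lambda+2.1r\sum_{j>s}z_j^*.
\]
Together with \eqref{step2} and $\|z\|_1=n$, this gives $1\le C(\lambda r^{-0.445}+r^{-0.995})$. So $\lambda\ge cr^{0.445}$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Assume all the w.h.p.\ statements of Sections~\ref{sec:approx}--\ref{sec:inv}. Both parts of the theorem follow from the next lemma. The comparison of level sets in its proof is that of \cite{DK}.

\begin{lemma}\label{dual}
Let $y\in\R^{V'}$ satisfy $y(e)\ge0$ for all $e\in E'$, and $\sum_vy_v\le0$. Then $y\in\cC$.
\end{lemma}

\begin{proof}
Let $x$ be given by Proposition~\ref{approx}, and let $\rho_v=\sum_{e\in E',\,e\ni v}x_e-\beta$ for $v\in V'$. By Lemma~\ref{clean}, $\sum_v(|\rho_v|-r^{-2/3})_+\le2\eta n$. Suppose that $y'\in\R^{V'}$ satisfies $y'(e)\ge0$ on $E'$ and $\|y'\|_*=\|y'\|_1$. By Proposition~\ref{inv},
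\[
\beta\sum_vy'_v=\sum_{e\in E'}x_e\,y'(e)-\sum_v\rho_vy'_v\ge(\tau r^{0.4}-r^{-2/3})\|y'\|_1-2\eta n\|y'\|_\infty.
\]
Since $\tau r^{0.4}=\mu r^{-0.6}/6$ and $2\le\beta\le r$, it follows that
\begin{equation}\label{bounded}
\sum_vy'_v\ge r^{-2}\|y'\|_1-\eta n\|y'\|_\infty.
\end{equation}

Suppose that $y\notin\cC$. Subtracting an element of $\cC$ and rescaling, we may assume that $\|y\|_*=\|y\|_1=n$. Let $R(t)=\sum_v(y_v-t)_+$. For $t\ge r^{301}$ consider
\[
A_+=\{v:y_v>t/r\},\qquad A_-=\{v:y_v<-t\}.
\]
Their union has at most $r^{-300}n$ elements. Every edge of $E'$ which meets $A_-$ also meets $A_+$, since $y(e)\ge0$. By Lemmas~\ref{coll} and \ref{clean},
\[
1.8r|A_-|\le\col(A_+\cup A_-)\le1.01(|A_+|+|A_-|).
\]
So $|A_-|\le|A_+|/(1.5r)$. Integrating this inequality from $t$ to $\infty$, we get
\begin{equation}\label{neg}
\sum_v(-y_v-t)_+\le\tfrac23R(t/r).
\end{equation}

Let $y'_v$ be the point of $[-t,rt]$ nearest to $y_v$. If an edge $e\in E'$ contains a vertex with $y_v>rt$, then $y'(e)\ge rt-(r-1)t>0$. Otherwise $y'(e)\ge y(e)\ge0$. Also
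\[
\|y'\|_*\ge\|y\|_*-\|y-y'\|_1=\|y'\|_1\ge n-2R(t/r).
\]
So \eqref{bounded} applies to $y'$. Together with \eqref{neg} it gives
\[
0\ge\sum_vy_v\ge r^{-2}\big(n-2R(t/r)\big)-\eta rtn+R(rt)-\tfrac23R(t/r).
\]
If $t\le\exp(30\log^2r)$, then $\eta rt\le r^{-2}/2$, and we conclude that
\[
R(rt)\le\tfrac34R(t/r)-\frac{n}{2r^2}.
\]
Apply this with $t=r^{301},r^{303},r^{305},\dots$, a total of $i=\lceil10\log r\rceil$ times. Since $R(r^{300})\le n$, we get $0\le(3/4)^in-n/(2r^2)$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{dual}, no $y\in\R^{V'}$ has $y(e)\ge0$ on $E'$ and $\sum y_v<0$. By Farkas' lemma, $(V',E')$ has a perfect fractional matching. Giving weight $1$ to the edges of $M$ extends it to $H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We obtain $H_3$ from $H_2$ by letting each vertex choose a third edge. Let $U^*$ be the union of those $U_i$ for which $\Gamma_i$ lies in a heavy subgraph containing a cycle. This set is determined by the first two choices, and $|U^*|\le2r\log n$ by Lemma~\ref{heavy}(c). So w.h.p.\ the third edge of each vertex of $U^*$ contains no other vertex of $U^*$. Assume this as well.

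Let $w$ be a minimum weight fractional cover of $H_3$. By (i) and duality its weight is $n/r$. So $y=w-1/r$ has zero sum, and $y(e)\ge0$ for all $e\in H_3$. We must show that $y\in\cC$. Since $\sum_{v\in V'}y_v=-\sum_{e\in M}y(e)\le0$, Lemma~\ref{dual} applies. After subtracting an element of $\cC$, we may therefore assume that $y$ vanishes on $V'$. In particular it is supported on $U$.

Let $y^i$ agree with $y$ on $U_i$ and vanish elsewhere. No edge of $H_2$ meets two sets $U_i$, so $y^i(e)\ge0$ for all $e\in H_2$. The numbers $\sum_vy^i_v=\sum_{e\in M}y^i(e)$ are nonnegative and add up to zero, so they all vanish.

Suppose that $y^i\ne0$. Consider the incidence graph between the support of $y^i$ and the edges of $H_2$ which meet it. We claim that it has a cycle. If it is a forest, then all its leaves are edges of $H_2$, because every vertex has degree at least two. Root each tree at a leaf and select that leaf. Going down, select one child edge for each vertex not yet covered. The selected edges cover every vertex of the support exactly once, so the sum of $y^i(e)$ over them is zero. But all its terms are nonnegative, and the terms at the roots are nonzero. This contradiction proves the claim.

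So the subgraph induced by $\Gamma_i'$, $U_i$ and the edges meeting $U_i$ is not a tree. Hence the core has a cycle, or some vertex of $U_i\setminus B_i$ has two neighbors in the core, or some edge outside the core contains two vertices of $U_i$. In each case, the core and at most three further nodes span a heavy subgraph containing a cycle. Thus $U_i\subset U^*$.

We have shown that $y$ is supported on $U^*$. For $v\in U^*$ with third edge $e$, this gives $y_v=y(e)\ge0$. Since $y$ has zero sum, $y=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{prop}
Fix $r\ge3$ and either choice of $K$.
\begin{enumerate}
\item[(i)] W.h.p.\ $H_1$ has no perfect fractional matching.
\item[(ii)] With probability bounded away from zero as $n\to\infty$, $H_2$ has a fractional cover of weight $n/r$ which is not constant on some class.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The local limit of $H_1$ is as in Section~\ref{sec:model}, with one own edge per vertex and Poisson$(r-1)$ foreign edges. With positive probability, the root has degree one and its edge meets a different edge whose owner also has degree one. So w.h.p.\ $H_1$ contains such a pair of edges. A perfect fractional matching would give both of them weight $1$, which overloads their common vertex.

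(ii) For each $v$, consider the event that the two edges chosen by $v$ share a second vertex. These events are independent and have probability of order $1/n$. So at least one occurs with probability bounded below. Condition on which of them occur, and take the first such $v$. By symmetry, the edges chosen by any other vertex avoid $v$ with conditional probability $1-O_r(1/n)$, independently. So with probability bounded below, $v$ lies in only two edges, and both contain some $u\ne v$. Then $w_v=0$, $w_u=2/r$, and $w=1/r$ elsewhere, defines the required cover.
\end{proof}

Our proof of \eqref{gain} is asymptotic in $r$ and gives nothing for small $r$. The case $r=2$ is classical \cite{Wa,Fr}, and we expect no exceptions in between.

\begin{con}
For every $r\ge3$ and both choices of $K$, w.h.p.\ $H_2$ has a perfect fractional matching.
\end{con}

\end{document}
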